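\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\lcm}{lcm}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\ #3&#4\end{smallmatrix}\right)}

\begin{document}

\title{A short proof of the classification of Siegel modular forms
with the simplest divisor}
\author{Claude}
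\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gritsenko and Cl\'ery showed that the Hecke type subgroups $\Gamma_t(N)$ of
the paramodular groups of genus two carry exactly eight modular forms whose
divisor is the orbit of the diagonal. We give a short proof, including the
weights and the orders of the characters, which uses no Jacobi lifting and
no Borcherds product. The eight cases are those with $tN\le 4$. The
inequality is read off from one Fourier coefficient, and all eight forms are
obtained from two theta-series, attached to $\ZZ$ and to the Eisenstein
integers. The same proof covers the diagonal with any multiplicity.
\end{abstract}

\section*{Introduction: the inequality $tN\le 4$}

Let $\Delta_5$ be the product of the ten even theta-constants on
$$
\HH_2=\bigl\{Z=\sm{\tau}{z}{z}{\omega},\ \Im Z>0\bigr\}.
$$
It has weight $5$ for $\Gamma_1=\Sp_2(\ZZ)$. By a classical theorem its
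divisor is the $\Gamma_1$-orbit of the diagonal $\cH_1=\{z=0\}$, with
multiplicity one. One can ask for a function of the same kind for each of
the groups
$$
\Gamma_t(N)=\Sp_2(\QQ)\cap
\begin{pmatrix}
\ZZ&t\ZZ&\ZZ&\ZZ\\
\ZZ&\ZZ&\ZZ&t^{-1}\ZZ\\
N\ZZ&tN\ZZ&\ZZ&\ZZ\\
tN\ZZ&tN\ZZ&t\ZZ&\ZZ
\end{pmatrix},\qquad t,N\ge 1.
$$
They include the paramodular groups $\Gamma_t=\Gamma_t(1)$ and the Hecke
groups $\Gamma_0^{(2)}(N)=\Gamma_1(N)$. Let $\cD_{t,N}$ be the sum of the
distinct $\Gamma_t(N)$-translates of $\cH_1$. As in \cite{GC}, a
{\bf dd-modular form} is a modular form for $\Gamma_t(N)$, with a character
or a multiplier system $\chi$, whose divisor on $\HH_2$ is $\cD_{t,N}$.
Our subject is the main theorem of Gritsenko and Cl\'ery
\cite[Theorems 0.1 and 1.4]{GC}, which can be stated as follows.

\begin{theorem}\label{main}
A dd-modular form for $\Gamma_t(N)$ exists if and only if $tN\le 4$, and it
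is unique up to a constant. The eight forms have the following weights
$k(t,N)$ and orders of $\chi$:
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccccccc}
(t,N)&(1,1)&(1,2)&(2,1)&(1,3)&(3,1)&(1,4)&(2,2)&(4,1)\\ \hline
\text{\rm name}&\Delta_5&\nabla_3&\Delta_2&\nabla_2&\Delta_1&
\nabla_{3/2}&Q_1&\Delta_{1/2}\\
k(t,N)&5&3&2&2&1&3/2&1&1/2\\
\text{\rm order}&2&2&4&2&6&4&4&8
\end{array}
$$
\end{theorem}

The forms $\Delta_2$, $\Delta_1$, $\Delta_{1/2}$ are due to Gritsenko and
Nikulin \cite{GN}, and the case $N=1$ of the theorem is due to Gritsenko and
Hulek \cite{GH}. The proof in \cite{GC} solves a Diophantine equation for the
weight, which leaves nine candidates. It quotes \cite{GN} for $N=1$, develops
a Jacobi lifting with characters to obtain $\nabla_3$, $\nabla_2$ and $Q_1$,
excludes $(t,N)=(2,4)$ by a separate argument, and develops Borcherds products
for $\Gamma_t(N)$ to obtain $\nabla_{3/2}$. Wang \cite[\S 5]{W} later treated
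the analogous question for orthogonal groups, again through Jacobi forms.
Some of the eight forms have other known expressions. Govindarajan and Gopala
Krishna \cite{GK1}, \cite{GK2} wrote $\nabla_3$ and $\nabla_{3/2}$ as products
of theta-constants, and $\nabla_3^2$, $\nabla_2^2$ are among Ibukiyama's
generators of rings of modular forms (see \cite[\S 2]{GC}).

The proof below rests on two inclusions of divisors:
\begin{equation}\label{sandwich}
\cD_{n,1}\ \le\ \cD_{t,N}\ \le\ \cD_{1,tN}\qquad\text{whenever } tN\mid n.
\end{equation}
By the second one, a dd-modular form divides both $\Delta_5(Z)$ and
$\Delta_5(tNZ)$. A comparison of leading terms then gives $tN\le4$, and no
ninth candidate appears. By the first one, the multiplicative symmetrization
of a dd-modular form for $\Gamma_n$ is a power of a dd-modular form for
$\Gamma_t(N)$. So only the forms for $\Gamma_3$ and $\Gamma_4$ have to be
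constructed, and one formula gives both.

The closest earlier argument is in \cite[\S 1]{GH}. There symmetrization is
used to compute weights, and also to express powers of the already known forms
$\Delta_5$ and $\Delta_2$ through $\Delta_{1/2}$. We borrow both ideas, and
\eqref{sandwich} turns the second into an existence proof. From the theory of
Siegel modular forms we assume only the Koecher principle and the classical
properties of $\Delta_5$, which are also the starting point of \cite{GH} and
\cite{GC}.

In \S 1 we prove \eqref{sandwich}, the bound $tN\le 4$ and the formula for the
weight. In \S 2 we construct the two theta-series. In \S 3 we derive the other
forms from them and find the orders of the characters. The outcome is
Theorem \ref{strong}, which allows the diagonal to have any multiplicity.

\section{Classification of the possible groups and weights}

We write $Z=(\tau,z,\omega)$, $e(x)=e^{2\pi ix}$, $q=e(\tau)$, $r=e(z)$,
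$s=e(\omega)$. Let $\Gamma<\Sp_2(\QQ)$ be commensurable with $\Gamma_1$ and
let $k\in\frac12\ZZ$. By a \emph{modular form} of weight $k$ for $\Gamma$ we
mean a holomorphic function $F\not\equiv0$ on $\HH_2$ such that, for every
$\gamma=\sm ABCD\in\Gamma$, the function
$$
F|_k\gamma=\det(CZ+D)^{-k}F(\gamma\langle Z\rangle)
$$
is a constant multiple $\chi(\gamma)F$ of $F$. It is enough to check this on
generators. If $k\in\ZZ$, then $\chi$ is a character. Otherwise the sign of
$\chi(\gamma)$ depends on the choice of a square root (we take $\sqrt1=1$),
and $\chi^2$ is a character. The order of $\chi$ is automatically finite,
since lattices in $\Sp_2(\RR)$ have finite abelianization \cite[Ch.~1]{BHV}.
We use two classical facts (see \cite[Ch.~I--III]{F}).

\begin{itemize}
\item[(A)] \emph{The Koecher principle.} A modular form has an expansion
$\sum f(a,b,c)q^ar^bs^c$ over rational $a,b,c$ with bounded denominators such
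that $a,c\ge0$ and $b^2\le 4ac$. Its weight is non-negative, and is zero only
for constants. In particular a modular form without zeros is constant, since
its inverse is a modular form too.
\item[(B)] $\Delta_5$ is a modular form of weight $5$ for $\Gamma_1$ with
divisor $\cD_{1,1}$. Up to a constant,
$\Delta_5=q^{1/2}s^{1/2}(r^{1/2}-r^{-1/2}+\cdots)$, where each omitted term is
divisible by $q$ or by $s$.
\end{itemize}

If $F$ is modular of weight $k$ for a subgroup $G$ of finite index in $\Gamma$,
its \emph{symmetrization} $\prod_{\gamma\in G\backslash\Gamma}F|_k\gamma$ is
modular of weight $k[\Gamma:G]$ for $\Gamma$, because $\Gamma$ permutes the
factors up to constants.

For $g,g'\in\SL_2(\RR)$ let $g\times g'\in\Sp_2(\RR)$ act by $g$ on the
coordinates $1,3$ of $\RR^4$ and by $g'$ on the coordinates $2,4$. These
matrices preserve $\cH_1$. Those which lie in $\Gamma_t(N)$ form a group
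$H\cong\Gamma_0(N)\times\Gamma_0(N)$. In terms of the matrix units $E_{ij}$ we
define elements $h_i\in H$ and $u_i\in\Gamma_t(N)$ by
\begin{align*}
h_1&=1+E_{13},& u_1&=1+E_{14}+E_{23},\\
h_2&=1+t^{-1}E_{24},& u_2&=1+E_{21}-E_{34},\\
h_3&=1+NE_{31},& u_3&=1+t(E_{12}-E_{43}),\\
h_4&=1+tNE_{42},& u_4&=1+tN(E_{32}+E_{41}).
\end{align*}
Thus $h_1$, $u_1$, $h_2$ translate $\tau$, $z$, $\omega$ by $1$, $1$, $1/t$
respectively. We also put $\iota=\sm0{-1}10\times1$ and
$\iota'=1\times\sm0{-1/t}t0$. Then
\begin{equation}\label{iota}
\iota\langle Z\rangle=(-1/\tau,\ z/\tau,\ \omega-z^2/\tau),\qquad
\iota u_1\iota^{-1}=u_2^{-1}.
\end{equation}
The first lemma is a variant of Gritsenko's description of generators
(compare \cite[Lemma 1.1]{GC}).

\begin{lemma}\label{gen}
The group $\Gamma_t(N)$ is generated by $H$ and $u_1,\dots,u_4$.
The group $\Gamma_t$ is generated by $h_1$, $\iota$, $h_2$, $\iota'$ and $u_1$.
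\end{lemma}

\begin{proof}
We reduce $\gamma\in\Gamma_t(N)$ by left multiplications. At each stage denote
its second column by $(ta,\,b,\,tNc,\,tNd)$. The symplectic product of this
column with the fourth one is $1$, so $\gcd(ta,b,tNc,Nd)=1$.

Applying $u_1$ or $u_2$ and then $h_4$, if necessary, we get $d\ne0$. The
matrix $u_1^\mu u_2^\lambda$ keeps $d$ and replaces $b$ by
$b+\lambda ta+\mu tNc$ modulo $Nd$. By the Chinese remainder theorem we can
thus make $b$ prime to $Nd$. Then an element $1\times\sm{*}{*}{-tNd}{b}$ of $H$
makes $b=1$, and powers of $u_3$, $u_4$, $h_4$ remove $a$, $c$, $d$ in turn.

Now the second column is $(0,1,0,0)$. As $\gamma$ is symplectic, its last row
is $(0,0,0,1)$, and its entries in the rows and columns $1,3$ form a matrix
$g\in\Gamma_0(N)$. Hence
$(g^{-1}\times1)\gamma=u_1^{\gamma_{23}}u_2^{\gamma_{21}}h_2^\kappa$ with
$\kappa\in\ZZ$.

For $N=1$ the elements $h_1,\iota,h_2,\iota'$ generate $H$. The second claim
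follows from \eqref{iota}, $\iota'u_1\iota'^{-1}=u_3^{-1}$ and
$\iota u_3\iota^{-1}=u_4$.
\end{proof}

\begin{corollary}\label{incl}
If $t'\mid t$ and $t'N'\mid tN$, then $\cD_{t,N}$ is the orbit of $\cH_1$ under
$\Gamma_t(N)\cap\Gamma_{t'}(N')$. In particular $\cD_{t,N}\le\cD_{t',N'}$, and
\eqref{sandwich} holds.
\end{corollary}

\begin{proof}
Let $K$ be generated by the matrices $hu_ih^{-1}$ with $h\in H$. By the lemma
$\Gamma_t(N)=KH$, so $\cD_{t,N}$ is the $K$-orbit of $\cH_1$. Each of these
generators $\gamma$ agrees with the unit matrix at all places $(j,l)$ with
$j+l$ even. For such a symplectic matrix, membership in $\Gamma_t(N)$ means
that $\gamma$ is integral, that $t$ divides $\gamma_{12},\gamma_{43}$, and that
$tN$ divides $\gamma_{32},\gamma_{41}$. Therefore $K\subset\Gamma_{t'}(N')$.
\end{proof}

For a modular form $F$ let $c(F)$ be the least exponent of $s$ in its
expansion, and let $a(F)$ be the least exponent of $q$ in the coefficient of
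$s^{c(F)}$. The corresponding part $p(z)\,q^{a(F)}s^{c(F)}$ of the expansion
is the \emph{leading term} of $F$. By (A), $p$ is a finite combination of
powers $r^b$ with $b^2\le4a(F)c(F)$. Leading terms are multiplicative. So for
two modular forms $F$, $F'$, fact (A) applied to the quotient gives
\begin{equation}\label{divide}
F'/F\ \text{ holomorphic}\quad\Longrightarrow\quad
a(F)\le a(F'),\quad c(F)\le c(F').
\end{equation}

\begin{proposition}\label{bound}
If a modular form $F$ for $\Gamma_t(N)$ has divisor $m\cD_{t,N}$ with $m\ge1$,
then $tN\le4$.
\end{proposition}

\begin{proof}
Put $n=tN$. The forms $\Delta_5(Z)$ and $\Delta_5(nZ)$ are modular for
$\Gamma_0^{(2)}(n)$ and vanish on $\cH_1$, hence on $\cD_{1,n}$. By
\eqref{sandwich} their $m$-th powers are divisible by $F$. Since
$n\cdot\iota\langle Z\rangle=\iota\langle(\tau/n,z,n\omega)\rangle$, the form
$F^*=F|_k\iota$ divides
$$
\Delta_5(\tau,z,\omega)^m\quad\text{and}\quad\Delta_5(\tau/n,z,n\omega)^m .
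$$
Let $p(z)q^as^c$ be the leading term of $F^*$. By (B) and \eqref{divide}, the
first divisibility gives $c\le m/2$ and the second gives $a\le m/(2n)$.

By \eqref{iota} the translation $z\mapsto z+1$ multiplies $F^*$ by a constant,
so $p$ is a power of $r$ times a polynomial in $r$. This polynomial is
divisible by $(r-1)^m$, because $F^*$ vanishes to order $m$ at $z=0$. So $p$
contains two exponents which differ by at least $m$, and one of them satisfies
$|b|\ge m/2$. Thus
$$
m^2/4\le b^2\le 4ac\le m^2/n ,
$$
and $n\le 4$.
\end{proof}

\noindent{\bf Remark.}
The expansion of $F|_k\iota$ is the one used in the counting of dyons
\cite{JS}. For the known forms the exponent $(a,b,c)$ is the Weyl vector of a
Lorentzian Kac--Moody algebra, and the borderline role of $t=4$ and of $N=4$
is familiar in that setting (see \cite{GN}, \cite{CD}, \cite{GK2}).
\medskip

Next we show that the weight detects the divisor. The method is that of
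\cite[Proposition 1.1]{GH} and \cite[Proposition 1.2]{GC}, but we need it only
for $tN\le4$.

\begin{proposition}\label{weight}
Let $tN\le4$, and let $F$ be a modular form of weight $k$ for $\Gamma_t(N)$
which vanishes on $\cH_1$ to order at least $m$. Then $\Div F=m\cD_{t,N}$ if
and only if $k=m\,k(t,N)$, with $k(t,N)$ as in the table.
\end{proposition}

\begin{proof}
Put $n=tN$ and $G=\Gamma_t(N)\cap\Gamma_0^{(2)}(n)$. By Corollary \ref{incl},
$\cD_{t,N}$ is the $G$-orbit of $\cH_1$. Let $\Sigma$ be the stabilizer of
$\cH_1$ in $\Gamma_1$. For $\gamma\in\Gamma_1$, the divisor
$\gamma^{-1}\cD_{t,N}$ contains $\cH_1$ exactly when $\gamma\in G\Sigma$. Hence
$$
\sum_{\gamma\in G\backslash\Gamma_1}\gamma^{-1}\cD_{t,N}=j\,\cD_{1,1},
\qquad j=[\Sigma:\Sigma\cap G].
$$
So $\Delta_5^{-mj}\prod_{\gamma\in G\backslash\Gamma_1}F|_k\gamma$ is a
holomorphic modular form, and it has no zeros if and only if
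$\Div F=m\cD_{t,N}$. By (A) this happens if and only if its weight
$k[\Gamma_1:G]-5mj$ is zero.

It remains to count. Let
$\psi(n)=|\mathbb P^1(\ZZ/n)|=[\SL_2(\ZZ):\Gamma_0(n)]$, which is $1,3,4,6$ for
$n=1,2,3,4$. The index of $\Gamma_0^{(2)}(n)$ in $\Gamma_1$ is the number of
Lagrangian planes in $(\ZZ/n)^4$, namely $1,15,40,120$. The group
$\Gamma_0^{(2)}(n)$ acts transitively on $\mathbb P^1(\ZZ/t)$ through its block
$A$. Since $D\equiv(A^{T})^{-1}\bmod t$, the stabilizer of $(0:1)$ is $G$.
Thus $[\Gamma_0^{(2)}(n):G]=\psi(t)$.

As is well known, $\Sigma$ is generated by $\SL_2(\ZZ)\times\SL_2(\ZZ)$, which
has index two in it, and the interchange of $\tau$ and $\omega$. The subgroup
meets $G$ in $\Gamma_0(n)\times\Gamma_0(n)$. In the other coset $A$ is
antidiagonal, so this coset meets $G$ only for $t=1$. Thus $j=\psi(n)^2$ for
$t=1$ and $j=2\psi(n)^2$ for $t>1$. In the order of the table, the quotients
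$j/[\Gamma_1:G]$ are
$$
1,\quad \frac9{15},\quad \frac{18}{45},\quad \frac{16}{40},\quad
\frac{32}{160},\quad \frac{36}{120},\quad \frac{72}{360},\quad \frac{72}{720},
$$
and these are the numbers $k(t,N)/5$.
\end{proof}

The rest of the paper completes the proof of the following statement, whose
case $m=1$ is Theorem \ref{main}.

\begin{theorem}\label{strong}
Let $m\ge1$. A modular form for $\Gamma_t(N)$ with divisor $m\cD_{t,N}$ exists
if and only if $tN\le4$. It is then unique up to a constant, and it is the
$m$-th power of a dd-modular form of weight $k(t,N)$. The character or
multiplier system of the dd-modular form has order $2t$ if $k(t,N)\in\ZZ$, and
order $\lcm(2t,4)$ otherwise.
\end{theorem}

\section{Theta construction of two dd-modular forms}

Let $n=3$ or $4$, and put
$$
\begin{array}{llll}
\cO=\ZZ[\rho],\ \ \rho=e(1/3),\quad&\delta=2\sqrt{-3},\quad&k=1\quad&
\text{for } n=3,\\[2pt]
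\cO=\ZZ,&\delta=4,&k=1/2\quad&\text{for } n=4.
\end{array}
$$
Then $|\delta|^2=4n$, and $\cO$ is a lattice in the Euclidean space $V=\CC$ or
$\RR$ of dimension $2k$, with scalar product $(\xi,\zeta)=\Re(\xi\bar\zeta)$.
The lattices $\cO/\sqrt n$ and $\delta\cO/\sqrt n$ are dual to each other.

In both cases the units of $\cO$ map bijectively onto $(\cO/\delta)^\times$.
(For $n=3$ this group is $\mathbb F_4^\times\times\mathbb F_3^\times$, with
factors generated by $\rho$ and $-1$.) Let $\eps(x)$ be the unit congruent to
$x$ modulo $\delta$ if $x$ is prime to $\delta$, and let $\eps(x)=0$ otherwise.
Clearly $\eps(xy)=\eps(x)\eps(y)$.

\begin{lemma}\label{gauss}
The function
$\widehat\eps(x')=\sum_{x\bmod\delta}\eps(x)\,e\bigl((x,x')/n\bigr)$ on
$\cO/\delta$ is equal to $\widehat\eps(1)\,\eps(x')$.
\end{lemma}

\begin{proof}
For a unit $u$ the substitution $x\mapsto ux$ gives
$\widehat\eps(ux')=u\,\widehat\eps(x')$. This settles the invertible classes.
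Any other class $x'$ is fixed by a unit $u\ne1$, so that $\widehat\eps(x')=0$:
take $u=-1$ if $\delta/2$ divides $x'$, and $u=\rho$ if $n=3$ and $2$ divides
$x'$.
\end{proof}

\begin{theorem}\label{theta}
For $n=3$ and $n=4$ the series
$$
\Theta_n(Z)=\sum_{x,y\in\cO}\eps(xy)\;
q^{|x|^2/(2n)}\;r^{2\Re(xy/\delta)}\;s^{|y|^2/2}
$$
is a dd-modular form of weight $k$ for $\Gamma_n$.
\end{theorem}

\begin{proof}
With $\xi=x/\sqrt n$ and $\zeta=2\sqrt n\,\bar y/\bar\delta$, the monomial in
the sum is the Gaussian
$$
f_Z(\xi,\zeta)=
e\bigl(\tfrac12|\xi|^2\tau+(\xi,\zeta)z+\tfrac12|\zeta|^2\omega\bigr),
$$
so the series converges normally on $\HH_2$. It is not zero: the coefficient
of $q^{1/(2n)}r^{1/2}s^{1/2}$ is $6\sqrt{-3}$ for $n=3$ and $2$ for $n=4$. The
substitution $x\mapsto-x$ shows that $\Theta_n$ is odd in $z$, so it vanishes
on $\cH_1$. Since $k=k(n,1)$, Proposition \ref{weight} reduces the theorem to
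the modularity of $\Theta_n$. We check it on the five generators of
Lemma \ref{gen}.

\smallskip
{\bf 1}. \emph{The element $h_1$.} If $x$ is prime to $\delta$, then
$|x|^2\equiv1\bmod 2n$. So $\tau\mapsto\tau+1$ multiplies $\Theta_n$ by
$e(\frac1{2n})$.

\smallskip
{\bf 2}. \emph{The element $\iota$.} By \eqref{iota} and the Gaussian integral,
$$
\int_V f_Z(\xi,\zeta)\,e\bigl(-(\xi,\xi')\bigr)\,d\xi
=(\tau/i)^{-k}f_{\iota\langle Z\rangle}(\xi',\zeta).
$$
Apply Poisson summation to each class of $x$ modulo $\delta$. If $v$ is the
covolume of $\delta\cO/\sqrt n$, we obtain
$$
\sum_{x\in\cO}\eps(x)f_Z(x/\sqrt n,\zeta)=v^{-1}(\tau/i)^{-k}
\sum_{x'\in\cO}\widehat\eps(x')f_{\iota\langle Z\rangle}(x'/\sqrt n,\zeta).
$$
Multiply by $\eps(y)$ and sum over $y$. By Lemma \ref{gauss}, $\Theta_n$ and
$\Theta_n|_k\iota$ are proportional.

\smallskip
{\bf 3}. \emph{The elements $h_2$ and $\iota'$.} Interchanging $x$ and $y$ we
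see that $\Theta_n$ is invariant under the involution
$(\tau,z,\omega)\mapsto(n\omega,z,\tau/n)$. This involution conjugates $h_1$
to $h_2$ and $\iota$ to $\iota'$, and it carries the automorphy factor $\tau$
of $\iota$ to the factor $n\omega$ of $\iota'$.

\smallskip
{\bf 4}. \emph{The element $u_1$.} The exponent $b=2\Re(xy/\delta)$ lies in
$\frac12\ZZ$. We claim that the terms with $b\in\ZZ$ contribute nothing, so
that $z\mapsto z+1$ multiplies $\Theta_n$ by $-1$. For $n=4$ we have $b=xy/2$,
and $\eps(xy)=0$ for even $xy$. For $n=3$ we have
$b=(xy-\overline{xy})/\delta$. If this is an integer, then
$\overline{xy}\equiv xy\bmod\delta$, whence $\eps(-\overline{xy})=-\eps(xy)$.
The involution $(x,y)\mapsto(-\bar x,\bar y)$ preserves all three exponents,
so these terms cancel.
\end{proof}

\noindent{\bf Remark.}
The series $\frac12\Theta_4$ is the theta-constant $\Delta_{1/2}$ of
\cite[Theorem 1.11]{GN}, and the use of the involution in step 3 comes from
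there. By uniqueness $\Theta_3$ is proportional to $\Delta_1$, which is
defined in \cite{GN} as a lifting. Its Fourier coefficients are computed in
\cite[Example 1.14]{GN}.

\section{Symmetrization and characters for $\Gamma_t(N)$}

\begin{proposition}\label{exist}
If $tN\le4$, then $\Gamma_t(N)$ has a dd-modular form of weight $k(t,N)$.
\end{proposition}

\begin{proof}
Put $\Gamma=\Gamma_t(N)$, choose $n\in\{3,4\}$ divisible by $tN$, and form the
symmetrization
$$
P=\prod_{\gamma\in(\Gamma\cap\Gamma_n)\backslash\Gamma}
\Theta_n|_{k(n,1)}\gamma .
$$
By \eqref{sandwich} we have $\Div\Theta_n=\cD_{n,1}\le\cD_{t,N}$. So the
divisor of $P$ is non-zero, $\Gamma$-invariant and supported on the single
orbit $\cD_{t,N}$. It therefore equals $l\,\cD_{t,N}$ for some $l\ge1$, and $P$
has weight $l\,k(t,N)$ by Proposition \ref{weight}.

Since $\HH_2$ is simply connected, $P=F^l$ for a holomorphic function $F$ with
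divisor $\cD_{t,N}$. For $\gamma\in\Gamma$ the quotient $(F|_{k(t,N)}\gamma)/F$
has constant $l$-th power, so it is constant.
\end{proof}

The order of $\chi$ can be found from relations in the group, without a
formula for $F$.

\begin{lemma}\label{order}
Let $F$ be a dd-modular form of weight $k$ for $\Gamma_t(N)$, where $tN\le4$.
Put $w=2$ if $k\in\ZZ$ and $w=4$ otherwise. Then $\chi$ has order
$d=\lcm(2t,w)$.
\end{lemma}

\begin{proof}
For $N\le4$ the group $\Gamma_0(N)$ is generated by $-1$, $\sm1101$ and
$\sm10N1$. So by Lemma \ref{gen} the group $\Gamma_t(N)$ is generated by the
$h_i$, the $u_i$ and $\pm\sigma$, where $\sigma=(-1)\times1$.

The elements $\pm\sigma$ act by $z\mapsto-z$, with $\det(CZ+D)=-1$. As $F$ has
a simple zero at $z=0$, this substitution multiplies $F$ by $-1$. Hence
$\chi(\pm\sigma)^2=(-1)^{2k}$.

Since $\sigma u_i\sigma^{-1}=u_i^{-1}$ and $\chi^{w/2}$ is a character, we have
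$\chi(u_i)^w=1$.

Finally, multiplication of matrices gives the commutators
$$
[u_3,u_1]=h_1^{2t},\quad [u_2,u_1]=h_2^{2t},\quad
[u_4,u_2]=h_3^{2t},\quad [u_4,u_3]=h_4^{2t}.
$$
The three generators in each relation lie in a real Heisenberg subgroup of
$\Sp_2(\RR)$. This subgroup is simply connected, so the square roots can be
chosen to make $|_k$ an action of it. With this choice $\chi(h_i)^{2t}=1$, and
a change of sign does not affect this equation.

Thus the character $\chi^d$ is trivial on all generators.

Conversely, let $p(z)q^as^c$ be the leading term of $F$. Since $F$ divides
$\Delta_5$, we have $c\le1/2$ by \eqref{divide}. Since $p(0)=0$, the function
$p$ is not constant, so $c>0$ by (A). Now $\chi(h_2)=e(c/t)$, and
$\chi(h_2)^{2t}=1$ forces $c=1/2$. So $\chi(h_2)$ has order $2t$. If
$k\notin\ZZ$, then moreover $\chi(\sigma)$ has order $4$. Hence $d$ divides the
order of $\chi$.
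\end{proof}

\noindent{\bf Proof of Theorems \ref{strong} and \ref{main}.}
The condition $tN\le4$ is necessary by Proposition \ref{bound}. If it holds,
Proposition \ref{exist} gives a dd-modular form $F$ of weight $k(t,N)$, and
$F^m$ has divisor $m\cD_{t,N}$. The quotient of any other modular form with
this divisor by $F^m$ has neither zeros nor poles, so it is constant by (A).
The order of $\chi$ is given by Lemma \ref{order}. \qed
\medskip

\noindent{\bf Example.}
The index of $\Gamma_n\cap\Gamma_0^{(2)}(n)$ in $\Gamma_0^{(2)}(n)$ is
$\psi(n)$. So, up to constants, $\nabla_2^2$ is a product of four translates of
$\Theta_3$, and $\nabla_{3/2}^2$ is a product of six translates of $\Theta_4$.
\medskip

By uniqueness our eight forms are proportional to those of \cite{GN} and
\cite{GC}. Their expansions as liftings and as infinite products are further
results of those papers, which are neither used nor reproved here.

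\begin{thebibliography}{BHV}

\bibitem[BHV]{BHV} B. Bekka, P. de la Harpe, A. Valette,
{\it Kazhdan's property (T)}. Cambridge University Press, 2008.

\bibitem[CD]{CD} M. C. N. Cheng, A. Dabholkar,
{\it Borcherds--Kac--Moody symmetry of $\mathcal N=4$ dyons}.
Commun. Number Theory Phys. {\bf 3} (2009), 59--110.

\bibitem[F]{F} E. Freitag, {\it Siegelsche Modulfunktionen}.
Grundlehren der math. Wissenschaften {\bf 254}, Springer, 1983.

\bibitem[GK1]{GK1} S. Govindarajan, K. Gopala Krishna,
{\it Generalized Kac--Moody algebras from CHL dyons}. arXiv:0807.4451.

\bibitem[GK2]{GK2} S. Govindarajan, K. Gopala Krishna,
{\it BKM Lie superalgebras from dyon spectra in $\ZZ_N$-CHL orbifolds for
composite $N$}. arXiv:0907.1410.

\bibitem[GC]{GC} V. Gritsenko, F. Cl\'ery,
{\it The Siegel modular forms of genus $2$ with the simplest divisor}.
arXiv:0812.3962; Proc. London Math. Soc. {\bf 102} (2011), 1024--1052.
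Statement numbers refer to the arXiv version.

\bibitem[GH]{GH} V. Gritsenko, K. Hulek,
{\it The modular form of the Barth--Nieto quintic}. arXiv:math/9806011.

\bibitem[GN]{GN} V. Gritsenko, V. Nikulin,
{\it Automorphic forms and Lorentzian Kac--Moody algebras. Part II}.
Internat. J. Math. {\bf 9} (1998), 201--275; arXiv:alg-geom/9611028.

\bibitem[JS]{JS} D. P. Jatkar, A. Sen, {\it Dyon spectrum in CHL models}.
J. High Energy Phys. {\bf 04} (2006), 018.

\bibitem[W]{W} H. Wang,
{\it Reflective modular forms: a Jacobi forms approach}. arXiv:1801.09590.

\end{thebibliography}

\end{document}
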